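\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
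\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large\textbf{A single image determines the growth law and the initial state in reaction-diffusion models of tumour growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A personalised tumour forecast requires the growth law of the tumour. The data available at diagnosis, however, often consist of one image, taken at an unknown age of the tumour and showing nothing of its nutrient. We prove that, for reaction-diffusion models in the whole space with a localised initial state, one exact image contains all the missing information. For a scalar equation with an analytic non-linear reaction term, the values of the solution on any open set at one unknown time determine the initial datum, the diffusivity and the entire reaction term, up to the unit of time. For tumour-nutrient systems, under a sign condition and a non-resonance condition on the diffusivities, the tumour component alone determines both equations and both initial data, up to the units of time and of nutrient. This covers a phase-field model of prostate cancer, in which the knowledge of any one rate then yields all the others and the age of the tumour. On finite-dimensional families we obtain H\"older stability, which persists in large bounded domains up to an exponentially small error. The proof continues the image to a complex direction in which its Gaussian tail oscillates, and reads the equations from the harmonics of this oscillation.

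\vskip3mm
\noindent\textbf{Key words:} inverse problems; non-linear parabolic system; identifiability; phase field; holomorphic extension; mathematical oncology.

\vskip3mm
\noindent\textbf{AMS (MOS) Subject Classification:} 35R30, 35K57, 35A20, 35Q92, 92C50.
\end{abstract}

\section{Introduction}

Models of tumour growth become predictive only after their parameters have been adapted to the patient, which is normally done by comparing images taken at different dates. Many tumours, however, are treated right after the first scan. One is then left with a single image, with no record of the nutrient that has fed the tumour and no knowledge of how long it has been growing. How much of the history of the disease can such a datum contain?

Beretta, Cavaterra, Fornoni, Lorenzo and Rocca \cite{BCFLR} studied this question for the phase-field model of prostate cancer of \cite{CGLMRR}, whose tumour and nutrient equations are
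\begin{align}
& \partial_t\phi-\lambda\Delta\phi=-2M\phi(1-\phi)\big(1-2\phi-3m(\sigma)\big), \label{eq:phi0}\\
& \partial_t\sigma-\eta\Delta\sigma=S_h(1-\phi)+S_c\phi-\big(\gamma_h(1-\phi)+\gamma_c\phi\big)\sigma. \label{eq:sigma0}
\end{align}
The phase field $\phi$ is close to $0$ in healthy tissue and to $1$ in the tumour, and $\sigma$ is the nutrient concentration. The positive constants $\lambda,\eta$ are diffusivities, $M$ is a mobility, and $S_h,S_c$ and $\gamma_h,\gamma_c$ are the supply and uptake rates in the two tissues. The corresponding equilibrium concentrations are $\sigma_h=S_h/\gamma_h$ and $\sigma_c=S_c/\gamma_c$. Net proliferation is described by the tilting function
\begin{equation}\label{eq:m}
m(\sigma)=m_0+m_1\arctan\frac{\sigma-\sigma_l}{\sigma_r},\qquad m_1\ne0,\quad\sigma_r>0 .
\end{equation}
The full model has a third equation, for the prostate-specific antigen. It does not act on $\phi$ or $\sigma$, and we leave it aside.

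In \cite{BCFLR} the initial state is recovered from the state at time $T$, with logarithmic stability in general and Lipschitz stability on finite-dimensional sets. Three things are assumed: all the coefficients are known, $T$ is known, and every field is measured. The same is true of the convergence theory in \cite{BCFLR2} and of the backward problems in \cite{ABCFR,ABCFY,CY}. Results on unknown coefficients use other information. Reaction terms have been recovered from boundary maps \cite{KU,LLLZ}, or from final data produced by prescribed inputs \cite{KR}. Observations of one component of a system over a time interval are used in \cite{BCGY}. When the initial state is unknown, Chen and Ren \cite{CR} recover space-dependent reaction coefficients from two snapshots and a time-continuous interior measurement, while Cristofol and Kawano \cite{CK} recover a linear potential, known on a subdomain, from one snapshot. An unknown terminal time has been identified for subdiffusion in \cite{JKZ}. Calibration from one scan has been attempted numerically \cite{Rekik,SSMB}. It is pointed out in \cite{SSMB} that for a linear model the growth rate cannot be separated from the size of the initial datum, and a normalisation of the latter is imposed for this reason.

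In this work we remove the three assumptions simultaneously. We pose the equations in $\R^N$, $N\ge1$, and suppose that the initial state is the healthy one outside a bounded set, or just in a half-space. This idealises a tumour that starts far from the boundary of the organ. The only datum is $\phi(\cdot,T)$ on an arbitrary open set, and $T$ is unknown. We first treat the scalar equation
\[ \partial_t\phi=\lambda\Delta\phi+f(\phi),\qquad f(0)=0, \]
which includes the Fisher--Kolmogorov and Allen--Cahn models. If $f$ is analytic and not linear, the datum determines $T\lambda$, the function $Tf$ and the initial state (Theorem \ref{thm:scalar}). Thus, within this class, the obstruction noted in \cite{SSMB} occurs only for linear equations. We then consider tumour-nutrient systems whose kinetics are two unknown analytic functions of two variables. If $\eta/\lambda>1$ is irrational and the tumour depletes the nutrient, the tumour image determines both equations and both initial data, up to the units of time and of nutrient (Theorem \ref{thm:system}). For \eqref{eq:phi0}--\eqref{eq:m} the same holds for every ratio $\eta/\lambda>1$ other than $3/2$, $2$ and $3$ (Theorem \ref{thm:prostate}). In particular, if one rate is known, say the diffusivity of oxygen, then the image gives the age of the tumour. None of these statements requires smallness, genericity or smoothness of the initial data. To our knowledge, even the scalar one is new. Corollary \ref{cor:holder} gives H\"older stability on finite-dimensional families and transfers it to the bounded domains of \cite{BCFLR}, up to an error that is exponentially small in the size of the domain.

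The mechanism is the following. Let $T=1$. Far from its origin the tumour has a Gaussian tail, roughly $Ae^{-x_1^2/4\lambda}$, and the non-linearity adds corrections proportional to $A^je^{-jx_1^2/4\lambda}$. On the real axis these are hidden by the unknown factor $A$. Along the complex ray $\arg x_1=\pi/4$, instead, they oscillate with different frequencies, while $A$ varies slowly. They can therefore be separated. The first harmonic gives $A$, and the others give the Taylor coefficients of the reaction term. The nutrient has a wider tail, which appears in the image through mixed harmonics.

Several ingredients have precedents. The holomorphic extension of caloric functions to sectors and cones goes back to \cite{AHS,SW}, and semilinear versions are proved in \cite{ET} in connection with reachable spaces. Expansions in powers of an exponential near a ray where it starts to oscillate were established for ordinary differential equations by Costin and Costin \cite{CC}, and a formal far-field analysis along $\arg x=\pi/4$ is carried out for Burgers' equation in \cite{VLKTM}. Harmonic generation has been used to recover non-linearities in wave equations probed by chosen high-frequency waves \cite{SBS}. Here nothing is chosen: the oscillation is supplied by the tail of an unknown rough initial datum. The main task is to justify the expansion for such data (Theorem \ref{thm:expansion}).

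Section \ref{sec:ext} extends the solutions to a complex cone, and Section \ref{sec:exp} expands them near the boundary of this cone. The inverse problem is solved in Section \ref{sec:inv}. Section \ref{sec:conc} lists what remains open.

\section{Holomorphic extension of the solutions}\label{sec:ext}

We write $z=(z_1,z')\in\C\times\C^{N-1}$, $z\cdot z=\sum z_i^2$ and $e_1=(1,0,\dots,0)$. The letter $C$ denotes positive constants which may vary. We consider the system
\begin{equation}\label{eq:sys}
\partial_t\phi-\lambda\Delta\phi=f(\phi,w),\qquad \partial_tw-\eta\Delta w+\gamma w=g(\phi,w)\qquad\text{in }\R^N\times(0,T],
\end{equation}
where $w$ is the deviation of the nutrient from its healthy level. The coefficients of $\phi^jw^k$ in the Taylor series of $f$ and $g$ at the origin are called $f_{jk}$ and $g_{jk}$. We use the following hypotheses.
\begin{enumerate}[font=\bfseries,label=A\arabic*.,ref=\textbf{A\arabic*}]
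\item\label{A1} $0<\lambda<\eta$, $\gamma\in\R$, and $f,g$ are real-analytic on $\R^2$ with $f(0,\cdot)=g(0,\cdot)=0$.
\item\label{A2} $u=(\phi,w)$ is a bounded mild solution of \eqref{eq:sys} whose initial datum $u_0=(\phi_0,w_0)\in L^\infty(\R^N)^2$ vanishes for $x_1>0$.
\item\label{A3} $f(1,\cdot)=0$ and $f_{11}\ne0$.
\item\label{A4} $0\le\phi_0\le1$, $\phi_0\ne0$ and, possibly after replacing $w$ by $-w$, we have $w_0\le0$ and $g(s,0)<0$ for $0<s\le1$.
\end{enumerate}
Compactly supported data vanish for $x_1>0$ after a translation. Hypothesis \ref{A3} says that the pure tumour phase is an equilibrium and that growth depends on the nutrient, and \ref{A4} says that the tumour depletes the nutrient. These two are needed only in Section \ref{sec:inv}.

\begin{remark}\label{rem:model}
With $w=\sigma-\sigma_h$, the model \eqref{eq:phi0}--\eqref{eq:m} takes the form \eqref{eq:sys} with
\begin{equation}\label{eq:pro}
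f=\phi(1-\phi)\big(4M\phi+q(w)\big),\qquad g=\phi\big(\beta-(\gamma_c-\gamma_h)w\big),\qquad\gamma=\gamma_h,
\end{equation}
where $q(w)=6Mm(\sigma_h+w)-2M$ and $\beta=\gamma_c(\sigma_c-\sigma_h)$. Hypothesis \ref{A3} holds, and the sign condition in \ref{A4} means that $\sigma_c\ne\sigma_h$ and $(\sigma_c-\sigma_h)(\sigma_0-\sigma_h)\ge0$. If $0\le\phi_0\le1$, the maximum principle gives $0\le\phi\le1$ and $\abs w\le\max\{\norm{w_0}_\infty,\abs\beta/\gamma_c\}$.
\end{remark}

Rescaling time, we assume $T=1$ in this section and the next. Set $(d_1,d_2)=(\lambda,\eta)$, $(\nu_1,\nu_2)=(f_{10},-\gamma)$ and $(F_1,F_2)=(f-f_{10}\phi,\,g)$. For $\mu\in\C$ close to $1$ let
\[ K_i(z,\tau)=(4\pi\mu d_i\tau)^{-N/2}\exp\Big(\mu\nu_i\tau-\frac{z\cdot z}{4\mu d_i\tau}\Big), \]
and consider, for $0<t\le1$ and $i=1,2$, the equations
\begin{equation}\label{eq:mild}
U_i(x,t)=\int_{\R^N}K_i(x-y,t)u_{0,i}(y)\,\de y+\mu\int_0^t\!\!\int_{\R^N}K_i(x-y,t-s)F_i(U(y,s))\,\de y\,\de s .
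\end{equation}
For $\mu=1$ this is the mild formulation of \eqref{eq:sys}. We start with a standard fact, proved by the parameter trick of \cite{Ang}.

\begin{lemma}\label{lem:analytic}
Assume \ref{A1}--\ref{A2}. Then $u$ is real-analytic on $\R^N\times(0,1]$, and two solutions of the same system which agree at $t=1$ have the same initial datum. Moreover, for $\mu$ in a complex disc about $1$, \eqref{eq:mild} has a solution $U^\mu$ which is holomorphic in $\mu$, equals $u(x,\mu t)$ for real $\mu\le1$, and satisfies $\abs{U^\mu(x,t)}\le C\min\{1,e^{-x_1}\}$.
\end{lemma}

\begin{proof}
Replace $K_i(x,\tau)$ by $K_i(x+\tau v,\tau)$, with $v\in\C^N$ small. These kernels are holomorphic in $(\mu,v)$ and bounded in $L^1(\R^N)$ for $\tau\le1$. Hence \eqref{eq:mild} is a holomorphic equation for $(U,\mu,v)$ near $(u,1,0)$, with $U$ in the space of bounded continuous functions. Its derivative in $U$ is the identity minus a Volterra operator, so it is invertible. The implicit function theorem gives a solution which is holomorphic in $(\mu,v)$. For real $(\mu,v)$ and $\mu t\le1$ it equals $u(x+tv,\mu t)$, by uniqueness for the Cauchy problem. Thus $u$ is analytic. If two solutions agree at $t=1$, the equations show that all their time derivatives agree there. They therefore agree for $0<t\le1$, and we let $t\to0$.

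Finally, take $v=0$. We have $\abs{F_i(U^\mu)}\le C\abs{U^\mu}$ and $\int\abs{K_i(x,\tau)}e^{\abs x}\de x\le C$. Gronwall's lemma bounds $\sup_x\min\{e^{x_1},n\}\abs{U^\mu(x,t)}$ independently of $n$, which gives the decay.
\end{proof}

For $\mu$ close to $1$ we now introduce
\[ Q_\mu(z)=\Re(z_1^2/\mu)-2\abs{\Im z'}^2,\qquad \Gamma_\mu=\{z\in\C^N\mid \Re z_1>0,\ Q_\mu(z)>0\}. \]
Writing $z_1/\sqrt\mu=p_1+ip_2$, we have $\Gamma_\mu=\{p_1>(p_2^2+2\abs{\Im z'}^2)^{1/2}\}$. So $\Gamma_\mu$ is a convex cone, and it contains the real half-space $\{x_1>0\}$.

\begin{proposition}\label{prop:ext}
Assume \ref{A1}--\ref{A2} and let $c=1/(48\eta)$. There is $\delta>0$ such that, for all large $R$, the solution $u$ extends to a holomorphic solution of \eqref{eq:sys} on $\{\abs{t-1}<\delta,\ z-Re_1\in\Gamma_t\}$, and there
\begin{equation}\label{eq:gauss}
\abs{u(z,t)}\le e^{-cQ_t(z-Re_1)}.
\end{equation}
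\end{proposition}

\begin{proof}
Fix $\mu$ close to $1$ and drop it from the notation. The constants below do not depend on $\mu$ or $R$. On $\Gamma$ we have $\Re(z_1/\mu)\ge\abs{z_1}/2$, and therefore
\begin{equation}\label{eq:Q}
Q(z+re_1)\ge Q(z)+r\abs{z_1}+\tfrac12r^2\ge Q(z)+\tfrac r2\abs{z_1+r}\qquad(z\in\Gamma,\ r\ge0).
\end{equation}
In particular the weight $W(z)=e^{-cQ(z)}/(1+\abs{z_1})$ decreases in the direction $e_1$. For all $z\in\C^N$ and $\tau\le1$ we also have
\begin{equation}\label{eq:K}
\abs{K_i(z,\tau)}\le C\tau^{-N/2}\exp\Big(-\frac{Q(z)+\abs{\Re z'}^2/2}{4d_i\tau}\Big).
\end{equation}
We use cones with a moving vertex, $\Gamma^s=(R+s)e_1+\Gamma$ for $0<s\le1$. Let $X_k$ be the Banach space of measurable functions $\psi(z,s)$, holomorphic in $z\in\Gamma^s$, with finite norm $\norm\psi_k=\sup\abs{\psi(z,s)}/W(z-(R+s)e_1)^k$. For $z\in\Gamma^t$ and $0\le s<t$ put
\[ \tau=t-s,\qquad \hat z=z-(R+t)e_1,\qquad \check z=z-(R+s)e_1=\hat z+\tau e_1 . \]
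By \eqref{eq:Q}, $Q(\check z)\ge Q(\hat z)+\tau\abs{\check z_1}/2$. We split the integrals in \eqref{eq:mild} at $y_1=R+s$.

First let $\abs{\psi(y)}\le Ce^{-y_1}$ on $\R^N$. Writing $y_1=R+s-r$ and using \eqref{eq:Q} and \eqref{eq:K}, we find
\begin{equation}\label{eq:left}
\Big|\int_{y_1<R+s}K_i(z-y,\tau)\psi(y)\,\de y\Big|\le Ce^{-\frac{Q(\check z)}{4d_i\tau}}\int_0^\infty\tau^{-1/2}e^{-\frac{r^2}{8d_i\tau}+r-R}\,\de r\le Ce^{-R}W(\hat z)^2 .
\end{equation}
Next we claim that, for $k=1,2$ and $\psi\in X_{k+1}$,
\begin{equation}\label{eq:right}
\Big|\int_{y_1>R+s}K_i(z-y,\tau)\psi(y,s)\,\de y\Big|\le C\tau^{-1/2}\norm\psi_{k+1}W(\hat z)^k .
\end{equation}
Since $\Gamma^s$ is convex, $\psi$ is bounded and $K_i$ is Gaussian, Cauchy's theorem allows us to replace the real half-space by the union of
\begin{align*}
\Sigma_1&=\{(R+s)e_1+\theta(\check z_1,i\Im z')+(0,y')\mid0<\theta<1,\ y'\in\R^{N-1}\},\\
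\Sigma_2&=\{(z_1+r,\,y'+i\Im z')\mid r>0,\ y'\in\R^{N-1}\}.
\end{align*}
On $\Sigma_2$ we have $Q(z-y)\ge r^2/2$ and $\abs\psi\le\norm\psi_{k+1}W(\hat z)^{k+1}$, so its contribution satisfies \eqref{eq:right}. That of $\Sigma_1$ is at most
\[ C\tau^{-1/2}\norm\psi_{k+1}\int_0^1\exp\Big(-\Big[\frac{(1-\theta)^2}{4d_i\tau}+(k+1)c\theta^2\Big]Q(\check z)\Big)\frac{\abs{\check z_1}\,\de\theta}{(1+\theta\abs{\check z_1})^{k+1}} . \]
Now $1/(8d_i\tau)\ge6c$ and $6(1-\theta)^2+(k+1)\theta^2\ge k$. Hence the exponential is bounded by $\exp(-kcQ(\hat z)-(1-\theta)^2\abs{\check z_1}/16d_i)$. Splitting at $\theta=1/2$, we bound the integral by $Ce^{-kcQ(\hat z)}(1+\abs{\check z_1})^{-k}$, and \eqref{eq:right} follows.

We now regard \eqref{eq:mild} as an equation $U=V+\mathcal T(U)$ on the cones. Here $V$ collects the initial term and the integral over $y_1<R+s$, in which we insert the known function $U^\mu$. By \eqref{eq:left}, $\norm{V_i}_2\le Ce^{-R}$. Near the origin $F_1=O(\abs\phi(\abs\phi+\abs w))$ and $F_2=O(\abs\phi)$. Thus $F_1$ maps a small ball of $X_2\times X_1$ into $X_3$, and $F_2$ maps it into $X_2$. If $\kappa$ is the radius of the ball, \eqref{eq:right} gives
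\begin{align*}
\norm{\mathcal T_1U-\mathcal T_1U'}_2&\le C\kappa\big(\norm{U_1-U_1'}_2+\norm{U_2-U_2'}_1\big),\\
\norm{\mathcal T_2U-\mathcal T_2U'}_1&\le C\norm{U_1-U_1'}_2+C\kappa\norm{U_2-U_2'}_1 .
\end{align*}
For small $\kappa$, $\mathcal T$ is a contraction in the norm $\norm{U_1}_2+\norm{U_2}_1/(4C)$. For large $R$ we obtain a fixed point of norm $O(e^{-R})$. At real points it solves the same Volterra equation as $U^\mu$, so the two coincide there by Gronwall's lemma.

Taking the final time and renaming $R+1$ as $R$, we have extended $U^\mu(\cdot,1)$ holomorphically to $Re_1+\Gamma_\mu$ with the bound \eqref{eq:gauss}. Call the extension $u(z,\mu)$. It is bounded, holomorphic in $z$, and holomorphic in $\mu$ when $z$ is real. By Vitali's theorem it is continuous in $\mu$. Its integral over a small closed curve in $\mu$ is holomorphic in $z$ and vanishes for real $z$, hence identically. By Morera's theorem $u$ is jointly holomorphic, and \eqref{eq:sys} persists by analytic continuation.
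\end{proof}

\section{Expansion of the solutions near the boundary of the cone}\label{sec:exp}

We assume \ref{A1}--\ref{A2} and shift the origin so that $R=0$ in Proposition \ref{prop:ext}. We set
\[ a=1/\lambda,\qquad b=1/\eta,\qquad\text{so that}\quad a>b\ge4c. \]
Let $h=h_n>0$ and $\eps=\eps_n\in-i\R_+$ be sequences with
\begin{equation}\label{eq:scales}
h\to0,\qquad h^2\le\abs\eps=o(h).
\end{equation}
They will be chosen in Section \ref{sec:inv}. The index $n$ is usually omitted, and all limits refer to $n\to\infty$. With $\arg\eps^{-1/2}=\pi/4$, we introduce variables $(y,\tau)\in\C^{N+1}$ by
\begin{equation}\label{eq:zoom}
z=\eps^{-1/2}\Big(2e_1+\frac\eps hy\Big),\qquad t=1+\frac\eps h\tau .
\end{equation}
Let $\ell=y_1-\tau$, $\Pi=\{\Re\ell>0\}$ and $E^\kappa=e^{-\kappa\ell/h}$. Locally uniformly, $z_1^2/4t=1/\eps+(\ell+o(1))/h$ and $\abs{z'}^2=o(1/h)$. Hence $Q_t(z)=4(\Re\ell+o(1))/h$.

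For $\kappa\in\R$, let $\Oc_\kappa$ be the set of sequences $v=(v_n)$ with the following property: near each compact subset of $\Pi$, $v_n$ is holomorphic for large $n$, and $\abs v\le e^{o(1/h)}\abs{E^\kappa}$ on that subset. By Cauchy's estimates $\Oc_\kappa$ is stable under differentiation. Proposition \ref{prop:ext} says that $\phi,w\in\Oc_{4c}$ and
\begin{equation}\label{eq:scaled}
P_i u_i=\eps F_i(u),\qquad P_i=h\partial_\tau-d_ih^2\Delta_y-\eps\nu_i\qquad(i=1,2).
\end{equation}

An \emph{amplitude} is a sequence $A$ of polynomials in $(y,\tau)$ such that
\[ \deg A=o(1/h),\qquad\norm A\le e^{o(1/h)}, \]
where $\norm A$ is the sum of the moduli of the coefficients. This norm is equivalent to the supremum on any fixed ball, up to factors $C^{\deg A}=e^{o(1/h)}$. Amplitudes form an algebra, and $h\partial$ has norm $o(1)$ on polynomials of degree $o(1/h)$. We call $A$ \emph{negligible}, and write $A\equiv0$, if $h\log\norm A\to-\infty$. We call it \emph{large} if $\norm A\ge e^{-C/h}$ for some $C$. Along a subsequence, every amplitude is either negligible or large. The \emph{trace} of $A$ is $A^0=A|_{\tau=0}$. We also need the conjugated operators
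\[ L_{d,\kappa}=E^{-\kappa}(h\partial_\tau-dh^2\Delta_y)E^\kappa=\kappa-d\kappa^2+h\partial_\tau+2d\kappa h\partial_{y_1}-dh^2\Delta_y . \]

\begin{lemma}\label{lem:amp}
Let $d>0$ and $\nu\in\R$.
\begin{enumerate}[(i)]
\item A sequence of entire functions bounded by $e^{o(1/h)}$ on every compact set equals an amplitude, up to an error which is $O(e^{-C/h})$ on every compact set for every $C$. Likewise, up to an element of $\bigcap_K\Oc_K$, every $v\in\Oc_\kappa$ is a polynomial of degree $o(1/h)$ in $(y',\tau)$ whose coefficients depend on $\ell$.
\item If a finite sum $\sum E^{\kappa_i}A_i$, with amplitudes $A_i$ and distinct $\kappa_i<K$, belongs to $\Oc_K$, then every $A_i$ is negligible. The same holds for restrictions to $\tau=0$.
\item If $\kappa\ne d\kappa^2$, then $L_{d,\kappa}-\eps\nu$ is invertible on amplitudes for large $n$, and the inverse preserves negligibility.
\item If $(L_{d,1/d}-\eps\nu)A\equiv0$, then $A\equiv e^{\eps\nu\tau/h}S_dA^0$, where $S_d=\exp(\tau(dh\Delta_y-2\partial_{y_1}))$.
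\end{enumerate}
\end{lemma}

Here and below, $e^{\eps\nu\tau/h}$ stands for its Taylor polynomial given by (i).

\begin{proof}
(i) By a diagonal argument, the bound $e^{o(1/h)}$ holds on polydiscs of some radius $r_n\to\infty$. Truncate the Taylor series at degree $D=\lceil h^{-1}(\log r_n)^{-1/2}\rceil=o(1/h)$. On a fixed compact set the error is at most $e^{o(1/h)}(C/r_n)^D$, which is as small as required. For the second statement apply this to $E^{-\kappa}v$ in the variables $(y',\tau)$, with $\ell$ in compact sets exhausting the right half-plane.

(ii) Let $\kappa_1$ be the least exponent. Then $A_1\in\Oc_\delta$ for some $\delta>0$. Evaluating on a unit ball where $\Re\ell\ge C$, we get $\norm{A_1}\le e^{(o(1)-\delta C)/h}$ for every $C$. Remove this term and repeat.

(iii) The operator is $\kappa-d\kappa^2$ plus an operator of norm $o(1)$ which does not raise degrees.

(iv) On polynomials in $y$ of degree at most $\deg A$, the operator $dh\Delta_y-2\partial_{y_1}+\eps\nu/h$ has norm $o(1/h)$. Apply Duhamel's formula in $\tau$.
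\end{proof}

The next lemma says that the heat operator admits only one rate of decay on $\Pi$. Holomorphy in time is essential for this.

\begin{lemma}\label{lem:gap}
Let $P=h\partial_\tau-dh^2\Delta_y-\eps\nu$ and $0<\kappa<\kappa'$. Assume that $v\in\Oc_\kappa$ and $Pv\in\Oc_{\kappa'}$. If $\kappa'\le1/d$ or $\kappa>1/d$, then $v\in\Oc_{\kappa'}$. Otherwise $v-E^{1/d}A\in\Oc_{\kappa'}$ for some amplitude $A$.
\end{lemma}

\begin{proof}
Use the coordinates $(\ell,y',\tau)$. By Lemma \ref{lem:amp}(i) we may regard $v$ as a function of $\ell$ with values in the polynomials in $(y',\tau)$ of degree at most $D=o(1/h)$. In these coordinates
\[ P=-h\partial_\ell-dh^2\partial_\ell^2+J,\qquad J=h\partial_\tau-dh^2\Delta_{y'}-\eps\nu, \]
and $J$ has norm $o(1)$ on that space of polynomials. Hence
\[ P=-d(h\partial_\ell+\Lambda_-)(h\partial_\ell+\Lambda_+),\qquad\Lambda_\pm=\frac{1\pm\sqrt{1+4dJ}}{2d}, \]
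with $\Lambda_-=o(1)$ and $\Lambda_+=1/d+o(1)$ in operator norm. It suffices to prove the lemma with $P$ replaced by $h\partial_\ell+\Lambda$ and $1/d$ by $\kappa_0$, where $\Lambda=\kappa_0+o(1)$ and $\kappa_0\ge0$. Indeed, this statement can be applied first to $\Lambda_-$ and $(h\partial_\ell+\Lambda_+)v$, and then to $\Lambda_+$ and $v$.

Put $V=e^{\Lambda\ell/h}v$. Then $\partial_\ell V\in\Oc_{\kappa'-\kappa_0}$, and $\norm{V(\delta)}\le e^{(\kappa_0\delta+o(1))/h}$ for every real $\delta>0$. If $\kappa'\le\kappa_0$, integrate along the segment from $\delta$ to $\ell$. Since $\delta$ is arbitrarily small, we get $V\in\Oc_{\kappa'-\kappa_0}$, that is, $v\in\Oc_{\kappa'}$.

If $\kappa'>\kappa_0$, integrate instead from $\ell$ to a real point $r_n$ which tends to $+\infty$ slowly enough. This gives $V-V(r_n)\in\Oc_{\kappa'-\kappa_0}$. Evaluating at $\ell=\delta$ and letting $\delta\to0$, we find $\norm{V(r_n)}\le e^{o(1/h)}$. Therefore
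\[ v-E^{\kappa_0}\,e^{(\kappa_0-\Lambda)\ell/h}V(r_n)\in\Oc_{\kappa'} . \]
By Lemma \ref{lem:amp}(i), the factor multiplying $E^{\kappa_0}$ may be replaced by an amplitude. If $\kappa>\kappa_0$, this amplitude is negligible by Lemma \ref{lem:amp}(ii).
\end{proof}

Given two amplitudes $A$ and $B$, we define formal series in two indeterminates,
\[ \Phi=\sum_{j\ge1,\,k\ge0}\Phi_{jk}X^jY^k,\qquad\Psi=BY+\sum_{j\ge1,\,k\ge0}\Psi_{jk}X^jY^k, \]
by $\Phi_{10}=A$ and
\begin{align}
(L_{\lambda,ja+kb}-\eps f_{10})\Phi_{jk}&=\eps[F_1(\Phi,\Psi)]_{jk}&&(j+k\ge2),\label{eq:recphi}\\
(L_{\eta,ja+kb}+\eps\gamma)\Psi_{jk}&=\eps[g(\Phi,\Psi)]_{jk}&&(j+k\ge1).\label{eq:recpsi}
\end{align}
Here $j\ge1$, and $[\,\cdot\,]_{jk}$ is the coefficient of $X^jY^k$. The constant terms of the two operators are
\[ p_{jk}=\kappa(1-\kappa/a),\qquad r_{jk}=\kappa(1-\kappa/b),\qquad\text{where }\kappa=ja+kb, \]
and they do not vanish in the stated ranges. By Lemma \ref{lem:amp}(iii), all the coefficients are amplitudes determined by induction on $j+k$, with $\Phi_{jk}$ computed before $\Psi_{jk}$. We put $\Psi_{01}=B$.

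\begin{theorem}\label{thm:expansion}
Assume \ref{A1}--\ref{A2} and \eqref{eq:scales}. There exist amplitudes
\begin{equation}\label{eq:free}
A\equiv e^{\eps f_{10}\tau/h}S_\lambda A^0,\qquad B\equiv e^{-\eps\gamma\tau/h}S_\eta B^0
\end{equation}
such that, for every $K>0$,
\[ \phi-\sum_{ja+kb<K}E^{ja+kb}\Phi_{jk}\in\Oc_K,\qquad w-\sum_{ja+kb<K}E^{ja+kb}\Psi_{jk}\in\Oc_K . \]
\end{theorem}

\begin{proof}
Let $c_*=4c$. If $\phi\in\Oc_\kappa$, then $P_1\phi\in\Oc_{\kappa+c_*}$ by \eqref{eq:scaled}. Finitely many applications of Lemma \ref{lem:gap} give $\phi\in\Oc_a$, and then $\phi-E^aA\in\Oc_{a+c_*}$ for some $A$. Since $P_2w\in\Oc_a$, the same lemma gives $w-E^bB\in\Oc_a$ for some $B$. It follows that $P_1(E^aA)\in\Oc_{a+c_*}$ and $P_2(E^bB)\in\Oc_a$. Lemma \ref{lem:amp}(ii) and (iv) yield \eqref{eq:free}.

We may assume $K\ge a+c_*$. Let $u^K=(\phi^K,w^K)$ denote the two finite sums and let $v=u-u^K$. By construction and Taylor's formula, $u^K$ solves \eqref{eq:scaled} up to errors in $\Oc_K$. Moreover $v_1\in\Oc_{a+c_*}$ and $v_2\in\Oc_a$. As $\nabla F_1(0)=0$ and $\partial_wg=O(\abs\phi)$, we have
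\begin{align*}
\abs{F_1(u)-F_1(u^K)}&\le C(\abs u+\abs{u^K})\abs v,\\
\abs{F_2(u)-F_2(u^K)}&\le C\abs{v_1}+C\abs{\phi^K}\abs{v_2}.
\end{align*}
Suppose that $v_1\in\Oc_\kappa$ and $v_2\in\Oc_{\kappa-c_*}$, with $a+c_*\le\kappa\le K$. Then $P_2v_2\in\Oc_\kappa$, and Lemma \ref{lem:gap} gives $v_2\in\Oc_\kappa$ because $a>b$. Consequently $P_1v_1\in\Oc_{\min\{\kappa+c_*,K\}}$, and $v_1$ belongs to this space because $\kappa>a$. After finitely many steps $v_1,v_2\in\Oc_K$.
\end{proof}

To use the expansion we must evaluate its coefficients. The amplitudes are unknown and may have many zeros, so we look for points near which they are almost constant on the scale $h$. For an entire function $p$, let $\norm p_\delta=\sup_\xi e^{-\delta\abs\xi}\abs{p(\xi)}$.

\begin{lemma}\label{lem:good}
Given finitely many large amplitudes depending only on $y$, there are points $y_n$ in the unit ball such that each of them, say $A^0$, satisfies
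\[ \abs{A^0(y_n)}\ge e^{-C/h},\qquad\norm[\big]{A^0(y_n+h\,\cdot)/A^0(y_n)-1}_\delta\to0\quad\text{for every }\delta>0. \]
\end{lemma}

\begin{proof}
Let $D=o(1/h)$, $D\ge1$, bound the degrees. For a unit vector $\theta\in\C^N$, let $s(y,\theta)$ be the sum of $1/\abs{t_k}$ over the roots of $t\mapsto A^0(y+t\theta)$. Integrating first on complex lines parallel to $\theta$, we get $\int_{\abs y<1}s(y,\theta)\,\de y\le CD$. The average $s(y)$ over $\theta$ satisfies the same bound. Hence there is a point $y_n$ in the unit ball at which, for each of our amplitudes, $A^0(y_n)\ne0$ and $s(y_n)\le CD$.

Factorising on lines, we obtain $\log^+\abs{A^0(y_n+r\theta)/A^0(y_n)}\le rs(y_n,\theta)$. The left-hand side is a non-negative subharmonic function of $r\theta$. Poisson's formula on the sphere of radius $2\abs y$ then gives
\[ \abs{A^0(y_n+y)}\le\abs{A^0(y_n)}\,e^{CD\abs y}\qquad(y\in\C^N). \]
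This implies the lower bound. It also shows that the rescaled quotient is bounded by $e^{ChD\abs\xi}$. Since it equals $1$ at the origin and $hD\to0$, it tends to $1$ locally uniformly, and therefore in every norm $\norm\cdot_\delta$.
\end{proof}

Fix such points and put $y=y_n+h\xi$, $\tau=hs$. Let $U$ be an amplitude, $\pi$ a polynomial in $s$, and $\fm=\fm_n$ complex numbers with $\abs\fm\ge e^{-C/h}$. We write
\[ U=\fm(\pi+o(1))\quad\text{if}\quad\norm[\big]{U(y_n+h\xi,hs)/\fm-\pi(s)}_\delta\to0\ \text{ for every }\delta>0, \]
the norm being taken in $(\xi,s)$. We write $U=O(\fm)$ if this holds for some $\pi$. Such relations can be added and multiplied. A negligible $U$ equals $\fm\,o(1)$, because $\abs{U(y_n+h\xi,hs)}\le\norm U\exp(h\deg U\,\abs{(\xi,s)})$. Evaluation at $(\xi,s)=0$ shows that
\begin{equation}\label{eq:eval}
U=\fm(\pi+o(1))\ \text{ and }\ U^0\equiv0\quad\Longrightarrow\quad\pi(0)=0 .
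\end{equation}
By Cauchy's estimate $\norm{\partial p}_\delta\le e\delta\norm p_\delta$. For small $\delta$, the Neumann series of Lemma \ref{lem:amp}(iii) thus converges in $\norm\cdot_\delta$, and
\begin{equation}\label{eq:inv}
U=\fm(\pi+o(1))\quad\Longrightarrow\quad(L_{d,\kappa}-\eps\nu)^{-1}U=\fm\big((\kappa-d\kappa^2+\partial_s)^{-1}\pi+o(1)\big).
\end{equation}
We shall use this with affine $\pi$, for which
\begin{equation}\label{eq:affine}
(p+\partial_s)^{-1}(c_0+c_1s)=\frac1p\Big(c_0-\frac{c_1}p+c_1s\Big).
\end{equation}
The same Cauchy estimate gives $\abs{e^{s(d\Delta_\xi-2\partial_{\xi_1})}p(\xi)}\le e^{C\delta\abs s+\delta\abs\xi}\norm p_\delta$ for $\delta\le1$. Hence, for the amplitudes in Lemma \ref{lem:good},
\begin{equation}\label{eq:S}
S_dA^0=A^0(y_n)(1+o(1)),\qquad\text{while}\qquad e^{\eps\nu\tau/h}-1=\eps(\nu s+o(1)).
\end{equation}

Suppose now that the traces $A^0$ and $B^0$ in Theorem \ref{thm:expansion} are among those amplitudes, and set $\fa=A^0(y_n)$, $\fb=B^0(y_n)$. Then $A=\fa(1+o(1))$ and $B=\fb(1+o(1))$. The bracket in \eqref{eq:recphi} is $f_{jk}A^jB^k$ plus monomials containing a coefficient other than $A$ and $B$, and similarly in \eqref{eq:recpsi}. By induction, each such coefficient carries a factor $\eps$, and \eqref{eq:inv} gives
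\begin{equation}\label{eq:lead}
\Phi_{jk}=\eps\fa^j\fb^k\Big(\frac{f_{jk}}{p_{jk}}+o(1)\Big),\qquad\Psi_{jk}=\eps\fa^j\fb^k\Big(\frac{g_{jk}}{r_{jk}}+o(1)\Big)
\end{equation}
in the ranges of \eqref{eq:recphi} and \eqref{eq:recpsi}. For $k=0$ no assumption on $B$ is needed.

\section{Analysis of the inverse problem}\label{sec:inv}

We compare two solutions, with different coefficients and different final times. Everything related to the second one carries a tilde. Throughout, $\omega\subset\R^N$ is a non-empty open set.

We first choose the scales so that the expansion detects the functions we are interested in. We use the following case of the Ahlfors--Heins theorem \cite{AH}: if $G\not\equiv0$ is bounded and holomorphic for $\Re\zeta>0$, there is $\kappa(G)\in[0,\infty)$ such that
\begin{equation}\label{eq:AH}
\abs{G(\zeta)}\le Ce^{-\kappa(G)\Re\zeta},\qquad\lim_{r\to\infty}\frac{\log\abs{G(re^{i\theta})}}r=-\kappa(G)\cos\theta\quad\text{for a.e. }\abs\theta<\frac\pi2 .
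\end{equation}

\begin{lemma}\label{lem:setting}
Let two solutions satisfy \ref{A1}--\ref{A2} with $T=\tilde T=1$, and assume that $\phi(\cdot,1)=\tilde\phi(\cdot,1)$ on $\omega$ and that $\phi(\cdot,1)$ is not identically zero. After a translation, the sequences \eqref{eq:scales} can be chosen so that the following holds.
\begin{enumerate}[(i)]
\item Each of $A^0,\tilde A^0,B^0,\tilde B^0,\tilde B^0-B^0$ is either large or negligible.
\item $A^0$ is large, $\tilde\lambda=\lambda$, $\tilde A^0\equiv A^0$, and for every $\kappa$
\begin{equation}\label{eq:match}
\sum_{ja+kb=\kappa}\Phi^0_{jk}\equiv\sum_{ja+k\tilde b=\kappa}\tilde\Phi^0_{jk}.
\end{equation}
\item If the first solution satisfies \ref{A3}--\ref{A4}, then $B^0$ is large.
\item If $w-\tilde w\in\Oc_K$ for every $K$, then $w(\cdot,1)=\tilde w(\cdot,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By analyticity the two images agree on $\R^N$. Shift $x_1$ so that Proposition \ref{prop:ext} holds with $R=0$ for both solutions. Consider those among $\phi$, $w$ and $w-\tilde w$ which do not vanish identically at $t=1$. After a translation in $x'$, none of them vanishes identically on the line $x'=0$, $t=1$. On this line they are bounded holomorphic functions $G$ of $\zeta=z_1^2/4$ in the right half-plane.

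Choose angles $\theta_n\uparrow\pi/2$ for which \eqref{eq:AH} holds for all these functions. Then choose $\zeta_n$ of argument $\theta_n$ and so large that
\[ (\Re\zeta_n)^2\ge\Im\zeta_n,\qquad\frac{\log\abs{G(\zeta_n)}}{\Re\zeta_n}\to-\kappa(G). \]
Set $h=1/\Re\zeta_n$ and $\eps=-i/\Im\zeta_n$. Then \eqref{eq:scales} holds. In the variables \eqref{eq:zoom}, $\zeta_n$ corresponds to points converging to $(y,\tau)=(e_1,0)$, where $\ell=1$. Hence none of our functions belongs to $\Oc_K$ for $K>\kappa(G)$, along any subsequence. This proves (iv), and we pass to a subsequence for which (i) holds.

If $A^0$ were negligible, so would be $A$ and every $\Phi_{jk}$. Then $\phi\in\Oc_K$ for all $K$, which we have excluded. So $A^0$ is large. By Theorem \ref{thm:expansion} and Lemma \ref{lem:amp}(ii), the two expansions on $\tau=0$ have the same coefficient at each exponent, up to negligible terms. In particular $\tilde A^0$ is large too. Comparing the lowest exponents gives $\tilde a=a$ and proves (ii).

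Under \ref{A3}--\ref{A4} we have $0<\phi\le1$ for $t>0$. Write $g(\phi,w)=g(\phi,0)+Vw$ with $V$ bounded. With the sign of $w$ as in \ref{A4}, the maximum principle gives $w<0$ for $t>0$. Comparing with the heat flow from any time $t_0\in(0,1)$, we get
\[ \abs{w(x,1)}\ge C_{t_0}^{-1}\exp\Big(-\frac{(\abs x+1)^2}{4\eta(1-t_0)}\Big). \]
Thus $\kappa(w)\le b<a$ by \eqref{eq:AH}, and $w\notin\Oc_a$. Since $w-E^bB\in\Oc_a$, the trace $B^0$ is not negligible.
\end{proof}

In this setting we apply Lemma \ref{lem:good} to all the large amplitudes listed in (i). The linear growth rates of the two models may differ, and it is convenient to factor out their difference. Put
\[ \nu=\tilde f_{10}-f_{10},\qquad\rho^{\pm1}=e^{\pm\eps\nu\tau/h},\qquad\hat\Phi_{jk}=\rho^{-1}\tilde\Phi_{jk},\qquad D_{jk}=\hat\Phi_{jk}-\Phi_{jk}. \]
By \eqref{eq:free}, $\hat\Phi_{10}\equiv A$. Once we know that $\tilde b=b$, \eqref{eq:recphi} and \eqref{eq:match} become
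\begin{gather}
(L_{\lambda,ja+kb}-\eps f_{10})\hat\Phi_{jk}\equiv\eps\Big[\sum_{i+l\ge2}\tilde f_{il}\,\rho^{i-1}\hat\Phi^i\tilde\Psi^l\Big]_{jk},\label{eq:hat}\\
\sum_{ja+kb=\kappa}D^0_{jk}\equiv0\quad\text{for every }\kappa.\label{eq:D}
\end{gather}
We can now prove our first main result.

\begin{theorem}\label{thm:scalar}
Let $\lambda,\tilde\lambda,T,\tilde T>0$, and let $f,\tilde f$ be real-analytic on $\R$ with $f(0)=\tilde f(0)=0$. Let $\phi$ and $\tilde\phi$ be bounded mild solutions of
\[ \partial_t\phi=\lambda\Delta\phi+f(\phi)\ \text{ in }\R^N\times(0,T],\qquad\partial_t\tilde\phi=\tilde\lambda\Delta\tilde\phi+\tilde f(\tilde\phi)\ \text{ in }\R^N\times(0,\tilde T], \]
whose initial data are bounded and vanish for $x_1>0$. Assume that $\phi_0\ne0$ and that $f$ is not linear. If $\phi(\cdot,T)=\tilde\phi(\cdot,\tilde T)$ on $\omega$, then
\[ T\lambda=\tilde T\tilde\lambda,\qquad Tf=\tilde T\tilde f,\qquad\phi_0=\tilde\phi_0 . \]
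\end{theorem}

\begin{proof}
Rescale so that $T=\tilde T=1$. We regard each equation as a system \eqref{eq:sys} with $w=0$, $g=0$, $\gamma=0$ and $\eta=2\lambda$. We may take $B=\tilde B=0$, so only terms with $k=0$ occur. By Lemma \ref{lem:analytic}, $\phi(\cdot,1)$ is not identically zero, and Lemma \ref{lem:setting} applies. Thus $\tilde\lambda=\lambda$ and $D^0_{j0}\equiv0$ for every $j$. By \eqref{eq:lead},
\[ D_{j0}=\eps\fa^j\big((\tilde f_{j0}-f_{j0})/p_{j0}+o(1)\big)\qquad(j\ge2), \]
and \eqref{eq:eval} gives $\tilde f_{j0}=f_{j0}$ for all $j\ge2$.

Let $j\ge2$ be the least index with $f_{j0}\ne0$. The brackets in \eqref{eq:recphi} and \eqref{eq:hat} then consist of one monomial, and
\[ (L_{\lambda,ja}-\eps f_{10})D_{j0}\equiv\eps f_{j0}(\rho^{j-1}-1)A^j=\eps^2\fa^j\big((j-1)\nu f_{j0}\,s+o(1)\big). \]
By \eqref{eq:inv}, \eqref{eq:affine} and \eqref{eq:eval}, $(j-1)\nu f_{j0}/p_{j0}^2=0$. Hence $\nu=0$ and $\tilde f=f$. Lemma \ref{lem:analytic} gives $\tilde\phi_0=\phi_0$.
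\end{proof}

\begin{remark}
The statement is sharp in three respects. First, a change of the unit of time alters $T$ but none of $T\lambda$, $Tf$, $\phi_0$. Second, if $f(\phi)=f_{10}\phi$, the image depends on $f_{10}$ and $\phi_0$ only through $e^{Tf_{10}}\phi_0$. Third, some localisation of the initial datum is necessary. Indeed, for constant $m$ and $k=\sqrt{2M/\lambda}$, equation \eqref{eq:phi0} has the travelling wave $(1+e^{kx_1-6Mmt})^{-1}$. After a translation, the image $(1+e^{kx_1})^{-1}$ is therefore produced by every value of $m$ at every age.
\end{remark}

We turn to systems, where only the tumour component is observed. Rescaling $t$ and $w$, we can achieve $T=1$ and $f_{11}=1$ under \ref{A3}. We then call the system \emph{normalised}. These rescalings preserve \ref{A1}--\ref{A4} and the form \eqref{eq:pro}. For \eqref{eq:pro}, the normalisation $f_{11}=1$ means that
\begin{equation}\label{eq:varpi}
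q'(w)=\frac1{(1-\varpi w)(1-\bar\varpi w)}\qquad\text{for some }\varpi\in\C\text{ with }\Im\varpi>0 .
\end{equation}
The next proposition contains the part of the argument common to our two results on systems.

\begin{proposition}\label{prop:levelone}
Let two normalised solutions satisfy \ref{A1}--\ref{A3}, let the first satisfy \ref{A4}, and assume that $\phi(\cdot,1)=\tilde\phi(\cdot,1)$ on $\omega$. In the setting of Lemma \ref{lem:setting}, the following holds.
\begin{enumerate}[(i)]
\item $\tilde\eta=\eta$ and, for $j+k\ge2$,
\begin{equation}\label{eq:Dlead}
D_{jk}=\eps\fa^j\fb^k\big((\tilde f_{jk}-f_{jk})/p_{jk}+o(1)\big).
\end{equation}
\item If $\eta\ne2\lambda$, then $\tilde\gamma=\gamma$ and $\tilde B\equiv B$.
\item Assume moreover that $\tilde f_{il}=f_{il}$ whenever $i+l\ge2$ and $(i,l)\ne(3,0)$. Then $D_{jk}=O(\eps^2\fa^j\fb^k)$ for $(j,k)\ne(3,0)$. If $j=2$, or if also $\tilde f_{30}=f_{30}$, then
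\begin{equation}\label{eq:second}
D^0_{jk}(y_n)=\eps^2\fa^j\fb^k\Big(\frac{e_{jk}}{p_{jk}}+o(1)\Big),\qquad e_{jk}=[\partial_wf(X,Y)\,Z]_{jk}-\frac{(j-1)\nu f_{jk}}{p_{jk}},
\end{equation}
for $j+k\ge2$, where $Z=\sum_{i\ge1,\,l\ge0}r_{il}^{-1}(\tilde g_{il}-g_{il})X^iY^l$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $b<a$, the first exponent above $a$ on the left of \eqref{eq:match} is $a+b$, and only $\Phi_{11}$ contributes to it. By \eqref{eq:lead}, $\Phi^0_{11}$ is large. If $\tilde B^0$ were negligible, so would be every $\tilde\Phi_{jk}$ with $k\ge1$. The right-hand side of \eqref{eq:match} would then be negligible for $a<\kappa<2a$, a contradiction. So $\tilde B^0$ is large, and the first non-negligible term above $a$ on the right has exponent $a+\tilde b$. Hence $\tilde b=b$ and $\tilde\Phi_{11}^0\equiv\Phi_{11}^0$. Evaluating at $y_n$ by \eqref{eq:lead}, we get $\tilde B^0(y_n)/\fb\to1$. Thus $\tilde B=\fb(1+o(1))$, and \eqref{eq:Dlead} follows from \eqref{eq:lead}.

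(ii) As $a\ne2b$, each of the exponents $a+b$ and $a+2b$ comes from only one pair $(j,k)$. So $D_{11}^0\equiv D_{12}^0\equiv0$, and $\tilde f_{12}=f_{12}$ by \eqref{eq:Dlead}. Let $\fc=(\tilde B^0-B^0)(y_n)$ if $\tilde B^0-B^0$ is large, and $\fc=0$ otherwise. By \eqref{eq:free}, it suffices to exclude that $\tilde\gamma\ne\gamma$ or that $\tilde B^0-B^0$ is large. In either case
\[ \fm=\max\{\abs{\fc/\fb},\abs{\eps(\tilde\gamma-\gamma)}\}\ge e^{-C/h}. \]
Along a subsequence $\fc/(\fm\fb)\to c_0$ and $\eps(\gamma-\tilde\gamma)/\fm\to c_1$, with $(c_0,c_1)\ne(0,0)$. By \eqref{eq:free} and \eqref{eq:S},
\[ \tilde B-B=\fm\fb(c_0+c_1s+o(1)). \]
Subtracting \eqref{eq:recphi} from \eqref{eq:hat}, we obtain
\begin{align}
(L_{\lambda,a+b}-\eps f_{10})D_{11}&\equiv\eps A(\tilde B-B),\label{eq:D11}\\
(L_{\lambda,a+2b}-\eps f_{10})D_{12}&\equiv\eps\big(f_{12}A(\tilde B^2-B^2)+D_{11}\tilde B+\Phi_{11}(\tilde B-B)\big).\label{eq:D12}
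\end{align}
We apply \eqref{eq:eval}--\eqref{eq:affine} to \eqref{eq:D11}. This gives $c_0=c_1/p_{11}$, so that $c_1\ne0$, and
\[ D_{11}=\eps\fm\fa\fb\,(c_1s/p_{11}+o(1)). \]
If $f_{12}\ne0$, the right-hand side of \eqref{eq:D12} is $\eps\fm\fa\fb^2(2f_{12}(c_0+c_1s)+o(1))$, and the same argument gives $c_0=c_1/p_{12}$. If $f_{12}=0$, it is $\eps^2\fm\fa\fb^2((c_0+2c_1s)/p_{11}+o(1))$, and we get $c_0=2c_1/p_{12}$. Hence $p_{12}/p_{11}\in\{1,2\}$. This is impossible, since $p_{12}/p_{11}=2(a+2b)/(a+b)>2$.

(iii) Subtract the bracket in \eqref{eq:recphi} from that in \eqref{eq:hat}, for $(j,k)\ne(3,0)$ or when $\tilde f_{30}=f_{30}$. The monomials containing only $A$ and $B$ contribute
\[ f_{jk}(\rho^{j-1}-1)A^jB^k=\eps\fa^j\fb^k\big((j-1)\nu f_{jk}\,s+o(1)\big). \]
All the other monomials are $O(\eps\fa^j\fb^k)$ by \eqref{eq:lead}, which proves the first assertion. Those with at least two factors other than $A$, $B$, $\rho$ are $O(\eps^2\fa^j\fb^k)$. If $j=2$ or $\tilde f_{30}=f_{30}$, all the coefficients $\tilde f_{il}$ that occur equal $f_{il}$. By \eqref{eq:lead}, the monomials whose only other factor is some $\Phi_{il}$ then cancel at order $\eps$. Those whose only other factor is some $\Psi_{il}$ contribute $\eps\fa^j\fb^k([\partial_wf\,Z]_{jk}+o(1))$. We conclude by \eqref{eq:inv} and \eqref{eq:affine}.
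\end{proof}

\begin{theorem}\label{thm:system}
Let two solutions of systems of the form \eqref{eq:sys} satisfy \ref{A1}--\ref{A3}. Assume that the first one satisfies \ref{A4} and that $\eta/\lambda$ is irrational. If $\phi(\cdot,T)=\tilde\phi(\cdot,\tilde T)$ on $\omega$, then there is a constant $\alpha\ne0$ such that
\begin{gather*}
\tilde T(\tilde\lambda,\tilde\eta,\tilde\gamma)=T(\lambda,\eta,\gamma),\qquad\tilde\phi_0=\phi_0,\qquad\tilde w_0=\alpha w_0,\\
\tilde T\tilde f(\phi,\alpha w)=Tf(\phi,w),\qquad\tilde T\tilde g(\phi,\alpha w)=\alpha Tg(\phi,w)\qquad\text{for all }(\phi,w)\in\R^2 .
\end{gather*}
\end{theorem}

\begin{proof}
We normalise both systems and show that they coincide, together with their initial data. Lemma \ref{lem:setting} and Proposition \ref{prop:levelone} give $(\tilde\lambda,\tilde\eta,\tilde\gamma)=(\lambda,\eta,\gamma)$ and $\tilde B\equiv B$. The exponents $ja+kb$ are distinct, so $D^0_{jk}\equiv0$ for all $(j,k)$ by \eqref{eq:D}. By \eqref{eq:Dlead}, $\tilde f_{jk}=f_{jk}$ for $j+k\ge2$, that is, $\tilde f-f=\nu\phi$. Evaluating at $(1,0)$ and using \ref{A3}, we get $\nu=0$. Now \eqref{eq:second} gives $\partial_wf\,Z=0$ in the ring of formal power series. Since $f_{11}=1$, it follows that $Z=0$ and $\tilde g=g$.

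The two systems are thus the same, with $\tilde A\equiv A$ and $\tilde B\equiv B$. Hence $\tilde\Psi_{jk}\equiv\Psi_{jk}$ for all $(j,k)$, and $w-\tilde w\in\Oc_K$ for every $K$ by Theorem \ref{thm:expansion}. Lemma \ref{lem:setting}(iv) gives $\tilde w(\cdot,1)=w(\cdot,1)$, and Lemma \ref{lem:analytic} gives $\tilde u_0=u_0$.
\end{proof}

When $\eta/\lambda$ is rational, different pairs $(j,k)$ share an exponent and their contributions might cancel. For the prostate cancer model, the special form of $m$ rules this out.

\begin{theorem}\label{thm:prostate}
Let $(\phi,\sigma)$ and $(\tilde\phi,\tilde\sigma)$ be bounded mild solutions in $\R^N$ of two models \eqref{eq:phi0}--\eqref{eq:m}, with $\eta>\lambda$ and $\tilde\eta>\tilde\lambda$. Assume that each initial datum equals the healthy state of its model, $(0,\sigma_h)$ or $(0,\tilde\sigma_h)$, for $x_1>0$. Assume also that the first solution satisfies
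\[ 0\le\phi_0\le1,\quad\phi_0\ne0,\quad\sigma_c\ne\sigma_h,\quad(\sigma_c-\sigma_h)(\sigma_0-\sigma_h)\ge0,\quad\eta/\lambda\notin\{3/2,2,3\}. \]
If $\phi(\cdot,T)=\tilde\phi(\cdot,\tilde T)$ on $\omega$, then
\[ \tilde T(\tilde\lambda,\tilde\eta,\tilde M,\tilde\gamma_h,\tilde\gamma_c)=T(\lambda,\eta,M,\gamma_h,\gamma_c),\qquad\tilde\phi_0=\phi_0, \]
and there is an invertible affine map $\mathcal L:\R\to\R$ such that
\[ \tilde\sigma_0=\mathcal L\sigma_0,\qquad\tilde\sigma_h=\mathcal L\sigma_h,\qquad\tilde\sigma_c=\mathcal L\sigma_c,\qquad\tilde m\circ\mathcal L=m . \]
In particular, if one of $\lambda,\eta,M,\gamma_h,\gamma_c$ is known, then so are the others and the age $T$.
\end{theorem}

\begin{proof}
By Remark \ref{rem:model}, the conclusion is that of Theorem \ref{thm:system} written for \eqref{eq:pro}, with $\mathcal L\sigma=\tilde\sigma_h+\alpha(\sigma-\sigma_h)$. So we normalise and show that the two systems coincide. Proposition \ref{prop:levelone}(i) and (ii) apply. Writing $q=\sum q_kw^k$, the only possibly non-zero coefficients of $f$ are
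\[ f_{1k}=q_k\ (k\ge0),\qquad f_{20}=4M-q_0,\qquad f_{2k}=-q_k\ (k\ge1),\qquad f_{30}=-4M . \]
Since $a/b\notin\{3/2,2,3\}$, each of $a+2b$ and $a+3b$ comes from only one pair $(j,k)$. By \eqref{eq:D} and \eqref{eq:Dlead}, $\tilde q_2=q_2$ and $\tilde q_3=q_3$. These two numbers determine $\varpi$ in \eqref{eq:varpi}, so $\tilde q_k=q_k$ for all $k\ge1$. The equations for $\hat\Phi_{1k}$ and $\Phi_{1k}$ involve only these coefficients and $A,B$. Hence $D_{1k}\equiv0$ for every $k$, and the terms with $j=1$ drop out of \eqref{eq:D}. The exponent $2a$ now gives $\tilde f_{20}=f_{20}$, that is,
\[ \tilde f_{30}-f_{30}=-4(\tilde M-M)=-\nu . \]
Thus Proposition \ref{prop:levelone}(iii) applies. Here $Z=X(Z_0+Z_1Y)$ with real $Z_0,Z_1$, and $kq_k=\Im\varpi^k/\Im\varpi$. For $k\ge1$ we find
\begin{equation}\label{eq:e2k}
e_{2k}=(k+1)q_{k+1}Z_0+kq_kZ_1+\frac{\nu q_k}{p_{2k}}=\frac1{\Im\varpi}\Im\Big[\varpi^k\Big(Z_0\varpi+Z_1+\frac\nu{kp_{2k}}\Big)\Big].
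\end{equation}

Suppose that $\nu\ne0$. Then $D_{30}=\eps\fa^3(-\nu/p_{30}+o(1))$, and this term must be cancelled in \eqref{eq:D} at $\kappa=3a$. This is possible only if $a=k_0b$ for an integer $k_0$ and $D^0_{30}+D^0_{2k_0}\equiv0$. Since $D_{2k_0}=O(\eps^2\fa^2\fb^{k_0})$, we deduce that
\[ \abs{\fa}\le C\abs{\eps}\abs{\fb}^{k_0}. \]
Now let $k>k_0$. The pairs with $j\ge2$ and exponent $2a+kb$ are $(2+i,k-ik_0)$ with $i\ge0$, and $(3,0)$ is not among them. For $i\ge1$, the value of the corresponding term at $y_n$ is
\[ O\big(\eps^2\fa^2\fb^k(\fa/\fb^{k_0})^i\big)=o(\eps^2\fa^2\fb^k). \]
Hence \eqref{eq:D} and \eqref{eq:second} give $e_{2k}=0$ for all $k>k_0$. Letting $k\to\infty$ in \eqref{eq:e2k}, we get $\Im[(\varpi/\abs\varpi)^k(Z_0\varpi+Z_1)]\to0$. As $\varpi$ is not real, comparing consecutive values of $k$ shows that $Z_0\varpi+Z_1=0$. But then $\nu\Im\varpi^k=0$ for all $k>k_0$, which is false.

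Therefore $\nu=0$ and $\tilde f=f$. The exponents $2a$ and $2a+b$ are below $3a$, so $D^0_{20}\equiv D^0_{21}\equiv0$. By \eqref{eq:second}, $e_{20}=Z_0=0$ and $e_{21}=2q_2Z_0+Z_1=0$. Hence $\tilde g=g$, and we finish as in the proof of Theorem \ref{thm:system}.
\end{proof}

We conclude with a stability estimate in the finite-dimensional setting of \cite{BCFLR}, now with unknown coefficients. A normalised problem \eqref{eq:pro} is described by
\[ \Theta=(\lambda,\eta,M,\gamma_h,\gamma_c,\beta,q_0,\Re\varpi,\Im\varpi;\,\phi_0,w_0). \]
Let $\phi_\Theta$ be the tumour component at $t=1$ of the solution in $\R^N$. Given a bounded $\mathcal C^2$ domain $\Omega$, let $\phi^\Omega_\Theta$ be the same object for the problem in $\Omega$ with $\phi=\partial_{\boldsymbol n}w=0$ on $\partial\Omega$, as in \cite{BCFLR,CGLMRR}.

\begin{corollary}\label{cor:holder}
Let $\omega$ be bounded and let $\Lambda$ be a finite-dimensional space of compactly supported pairs in $L^\infty(\R^N)^2$. Let $\mathcal K\subset\R^9\times\Lambda$ be a compact semialgebraic set, all of whose points satisfy the assumptions made on the first solution in Theorem \ref{thm:prostate}, after a common translation. Then there are $C,\vartheta,R_0>0$ such that, for all $\Theta,\tilde\Theta\in\mathcal K$,
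\begin{equation}\label{eq:holder}
\abs{\Theta-\tilde\Theta}\le C\norm{\phi_\Theta-\phi_{\tilde\Theta}}_{L^2(\omega)}^\vartheta .
\end{equation}
Moreover, if $\Omega$ contains the ball $B_R$ centred at the origin and $R\ge R_0$, then
\begin{equation}\label{eq:bounded}
\abs{\Theta-\tilde\Theta}\le C\Big(\norm{\phi^\Omega_\Theta-\phi^\Omega_{\tilde\Theta}}_{L^2(\omega)}+e^{-R^2/C}\Big)^\vartheta .
\end{equation}
\end{corollary}

\begin{proof}
The implicit function argument of Lemma \ref{lem:analytic}, with $\Theta$ as parameter, shows that $\Theta\mapsto\phi_\Theta\in L^\infty(\R^N)$ is real-analytic near $\mathcal K$. Hence so is $J=\norm{\phi_\Theta-\phi_{\tilde\Theta}}^2_{L^2(\omega)}$ near $\mathcal K\times\mathcal K$. By Theorem \ref{thm:prostate}, $J$ vanishes in $\mathcal K\times\mathcal K$ only on the diagonal. \L ojasiewicz's inequality \cite[Theorem 6.4]{BM} states that if $J,H$ are continuous subanalytic functions on a compact subanalytic set and $H$ vanishes wherever $J$ does, then $\abs H\le C\abs J^{\vartheta'}$ for some $\vartheta'>0$. Taking $H=\abs{\Theta-\tilde\Theta}^2$, with a Euclidean norm, gives \eqref{eq:holder}.

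The bounds of Remark \ref{rem:model} hold both in $\R^N$ and in $\Omega$. So the difference $v$ of the two solutions with the same $\Theta$ is uniformly bounded in $B_R$, vanishes at $t=0$, and satisfies $\abs{\partial_tv_i-d_i\Delta v_i}\le C\abs v$. Let $\psi=\chi e^{-k\abs x}$, where $k>0$ and $\chi$ is a cut-off function supported in $B_R$, equal to $1$ on $B_{R-1}$, with $\abs{\nabla\chi}\le2$. Testing with $\psi^2v$, we get
\[ \frac{\de}{\de t}\int\psi^2\abs v^2\le C(1+k^2)\int\psi^2\abs v^2+CR^Ne^{-2k(R-1)} . \]
Gronwall's lemma, with $k$ a small multiple of $R$, yields $\norm{v(1)}_{L^2(\omega)}\le Ce^{-R^2/C}$ for large $R$. Together with \eqref{eq:holder}, this proves \eqref{eq:bounded}.
\end{proof}

\begin{remark}
The linearisation argument which gives Lipschitz stability in \cite{BCFLR} is not available in general when the age is unknown. Consider the scalar equation with $T=1$ and smooth $\phi_0$. The function $(t-1)\partial_t\phi$ solves the problem linearised with respect to $(\lambda,f,\phi_0)$ in the direction $(\lambda,f,-\lambda\Delta\phi_0-f(\phi_0))$, and it vanishes at $t=1$. The forward map of Theorem \ref{thm:scalar} is thus injective, although its differential is not.
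\end{remark}

\section{Conclusions}\label{sec:conc}

We have shown that one exact image of a tumour with a localised origin determines the equations that produced it and their initial data, up to a choice of units. This holds for every non-linear analytic scalar model, for a class of tumour-nutrient systems with unknown kinetics, and for the tumour and nutrient equations of the prostate cancer model studied in \cite{BCFLR}. In this setting, the need for longitudinal data is therefore a matter of stability and not of identifiability.

The proof uses analytic continuation of the far tail of the image, and we make no claim that the reconstruction is well conditioned. The constants in Corollary \ref{cor:holder} are not explicit, and we have no quantitative estimate in infinite dimensions. In a bounded domain we obtain only the approximate statement \eqref{eq:bounded}, and exact identifiability of the coefficients remains open there. We also do not know whether the restrictions on $\eta/\lambda$ can be removed, or to what extent space-dependent coefficients can be allowed.

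\end{document}
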